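\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\HGL}{{\mathcal H}_{GL}^W}
\newcommand{\HCK}{{\mathcal H}_{CK}^W}
\newcommand{\OTW}{\Omega_{\mathbb T}^W}
\newcommand{\NCS}{${\mathcal N}$CS}
\newcommand{\NSym}{{{\mathcal N}Sym}}
\newcommand{\QSym}{{{\mathcal Q}Sym}}

\title[A Short Proof of Zhao's Theorem]
{A Short Proof of Zhao's Theorem on the Noncommutative Symmetric System of Labeled Rooted Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
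W. Zhao showed that five explicit generating functions of labeled rooted trees form a noncommutative symmetric system over the Grossman-Larson Hopf algebra. We give a short proof that starts from the definition of the grafting product. One binomial expansion yields all the equations of the system except the exponential one, which follows by counting order-preserving maps. The same count identifies the coefficients of the third generating function with the linear coefficients of order polynomials.
\end{abstract}

\maketitle

\section{\bf Introduction}\label{S1}

Throughout, $K$ is a commutative $\bQ$-algebra with unit and $W$ is a non-empty set of positive integers. A {\it noncommutative symmetric} (\NCS) {\it system} over a $K$-algebra consists of five power series $f,g,d,h,m$, related to each other in the same way as the basic generating functions of the noncommutative symmetric functions of \cite{G-T}. The main theorem of Zhao's paper \cite[Theorem 4.5]{Z} exhibits such a system
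$\OTW=(\tilde f,\tilde g,\tilde d,\tilde h,\tilde m)$
over the Grossman-Larson Hopf algebra $\HGL$ of $W$-labeled rooted trees \cite{GL}.

The proof in \cite{Z} rests on the duality between $\HGL$ and the Connes-Kreimer Hopf algebra. From it a product formula in terms of sequences of admissible cuts is derived, and four equations are then checked by four separate computations. A further section relates the coefficients $\theta_T$ of $\tilde d$ to order polynomials, by means of results of \cite{WZ} and the reciprocity theorem.

Our proof obtains $\tilde h$, $\tilde m$ and $\tilde d$ for one common reason. Let $s$ be a second parameter. In each of the three series below, the coefficient of a rooted forest is a product, and the factors that vanish at $s=0$ are easy to see.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
series & one vanishing factor for each & coefficient of $s$\\ \hline
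$\tilde f(-t)\,\tilde g(t+s)$ & leaf & $\tilde h(t)$\\
$\tilde g(t+s)\,\tilde f(-t)$ & root & $\tilde m(t)$\\
$\tilde g(t)^s$ & connected component & $\tilde d(t)$
\end{tabular}
\end{center}
Hence the constant terms equal $1$, and the linear terms involve only the forests with one leaf, one root and one component, respectively. The first two rows are the same computation, and they give three of the four equations. The last row gives the fourth, and with it the interpretation of $\theta_T$. It also supplies a step that is left out in \cite{Z} (see Remark \ref{gap}). The only preparation is Lemma \ref{product}, which we prove directly. The proof of the theorem uses no coproduct, no duality theorem and no theory of symmetric functions or of order polynomials.

The ingredients have the following precedents. Lemma \ref{product} is the multiplicative half of the duality found by Panaite \cite{P} and established in corrected form in \cite{H1} and \cite{F}. We prove it by numbering the vertices, a standard device from the theory of species \cite{J}. Szczesny \cite{Sz} uses the same convolution, as a Hall algebra product, to refine Zhao's homomorphism, and Hoffman \cite{H2} describes the dual homomorphism for $W=\{1\}$ by generating functions of posets. Up to a change of variables, the first two series in the table are images of the $(1-q)$-transform of Krob, Leclerc and Thibon \cite{KLT} and of its mirror image. That the power sums are first order terms of this transform is also due to them. For unweighted plane forests, Menous, Novelli and Thibon \cite[\S5]{MNT} work with this transform and expand the power sums in trees. For unweighted posets, closely related functionals that detect a unique minimal or maximal element are studied by Liu and Weselcouch \cite{LW}. At $s=0$ our first expansion reduces to Zhao's alternating sum over sets of leaves. Finally, writing an order polynomial as a coefficient of $e^{s\log g}$ is the method of Shareshian, Wright and Zhao \cite[\S2.1]{SWZ}. What we add is the reduction of the whole weighted theorem to the three factorizations above.

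The paper is organized as follows. Section \ref{S2} contains the definition of \NCS{} systems. In Section \ref{S3} we write the Grossman-Larson product as a convolution. In Section \ref{S4} we state and prove Zhao's theorem (Theorem \ref{main}). In Section \ref{S5} we deduce the other principal results of \cite{Z}: the two Hopf algebra homomorphisms and the interpretation of $\theta_T$.

\section{\bf \NCS{} Systems and Noncommutative Symmetric Functions}\label{S2}

This section records the equations to be proved and their universal solution. The latter is needed only in Section \ref{S5}.

\begin{defi}[{\cite[Definition 2.1]{Z}}]
Let $A$ be a unital associative $K$-algebra and $t$ a central parameter. Five series $f,g,d,h,m\in A[[t]]$ form a {\it \NCS{} system} over $A$ if $f(0)=1$ and
\begin{align}
f(-t)g(t)&=g(t)f(-t)=1, \label{E1}\\
e^{d(t)}&=g(t), \label{E2}\\
g'(t)&=g(t)h(t), \label{E3}\\
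g'(t)&=m(t)g(t). \label{E4}
\end{align}
\end{defi}

In Eq.\,\eqref{E2} it is understood that $d(0)=0$. The first component determines the others, since $g=f(-t)^{-1}$, $d=\log g$, $h=g^{-1}g'$ and $m=g'g^{-1}$.

The algebra $\NSym$ of noncommutative symmetric functions is the free associative $K$-algebra on generators $\Lambda_n$ of degree $n\ge1$. Let $\Pi$ be the \NCS{} system over $\NSym$ with first component $\lambda(t)=1+\sum_{n\ge1}\Lambda_nt^n$, and write its fourth component as $\sum_{n\ge1}\Psi_nt^{n-1}$. By \cite{G-T}, the $\Psi_n$ also generate $\NSym$ freely, and declaring them primitive defines its graded Hopf algebra structure.

\section{\bf The Grossman-Larson Product as a Convolution}\label{S3}

We begin with the notation for forests, which we regard as posets, and then prove the one lemma that we need.

\medskip
{\bf Notation:}
\begin{enumerate}
\item A {\it forest} $F$ is a finite poset, possibly empty, in which the elements below any given element are totally ordered, and each element (or {\it vertex}) $x$ has a label $w(x)\in W$. Its {\it edges} are the covering relations, which join a {\it parent} to a {\it child} above it. Every subset of $F$ is a forest under the induced order.

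\item The {\it roots} and the {\it leaves} of $F$ are its minimal and its maximal vertices. We call $F$ a {\it tree} if it has exactly one root, a {\it chain} if it has exactly one leaf, and an {\it antichain} if it has no edges. A subset $U\subseteq F$ is an {\it upper set} if $x\in U$ and $x<y$ imply $y\in U$.

\item We write $v(F)$ for the number of vertices, $|F|=\sum_{x\in F}w(x)$ for the {\it weight}, and $\alpha(F)$ for the number of automorphisms. Isomorphisms are required to preserve the labels. We put $[n]=\{1,\dots,n\}$.

\item $B_+(F)$ is the rooted tree obtained by adding to $F$ a least vertex, labeled $0$. It has the same automorphisms as $F$.
\end{enumerate}

The algebra $\HGL$ is the free $K$-module on the isomorphism classes of the trees $B_+(F)$, graded by $|F|$. To form the product $B_+(P)\cdot B_+(Q)$, one gives each root of $P$ a parent in $B_+(Q)$, in all possible ways, and adds up the resulting trees. The unit is $B_+(\emptyset)$.

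Put $\cV_F=B_+(F)/\alpha(F)$. For a function $a$ from isomorphism classes of forests to $K[s,t]$, consider the formal sum over these classes
\[
\langle a\rangle=\sum_F a(F)\,\cV_F .
\]
There are finitely many classes of each weight, so such sums can be multiplied, and all the sums below are finite in each weight.

\begin{lemma}\label{product}
We have $\langle a\rangle\langle b\rangle=\langle a*b\rangle$, where
\[
(a*b)(F)=\sum_{U\text{ an upper set of }F}a(U)\,b(F\setminus U).
\]
\end{lemma}

\begin{proof}
A forest $F$ with $n$ vertices is isomorphic to exactly $n!/\alpha(F)$ of the forests with vertex set $[n]$. Therefore
\begin{equation}\label{numbered}
\langle a\rangle=\sum_{n\ge0}\frac1{n!}\sum_{F\text{ on }[n]}a(F)\,B_+(F).
\end{equation}
Let $[n]=I\sqcup J$. In a forest on $[n]$, the set $I$ is an upper set exactly when no vertex of $J$ has its parent in $I$. Such a forest is thus the same thing as a forest $P$ on $I$, a forest $Q$ on $J$, and a choice of a parent in $B_+(Q)$ for each root of $P$. By the definition of the product,
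\[
\langle a*b\rangle=\sum_{n\ge0}\frac1{n!}\sum_{I\sqcup J=[n]}
\Big(\sum_{P\text{ on }I}a(P)B_+(P)\Big)\Big(\sum_{Q\text{ on }J}b(Q)B_+(Q)\Big).
\]
The two brackets depend only on the sizes $i$ and $j$ of $I$ and $J$, and there are $n!/(i!\,j!)$ pairs $(I,J)$ of these sizes. By Eq.\,\eqref{numbered}, the sum is $\langle a\rangle\langle b\rangle$.
\end{proof}

By iteration, for $k\ge1$ the coefficient of $\cV_F$ in $\langle a\rangle^k$ is
\begin{equation}\label{power}
\sum_{(U_1,\dots,U_k)}a(U_1)\cdots a(U_k).
\end{equation}
The sum is over the {\it $k$-prunings} of $F$, by which we mean the decompositions $F=U_1\sqcup\dots\sqcup U_k$, with empty parts allowed, such that each $U_i$ is an upper set of $U_i\cup\dots\cup U_k$. Sending $U_i$ to $k+1-i$ identifies the $k$-prunings with the (weakly) order-preserving maps $F\to[k]$.

\section{\bf The \NCS{} System over the Grossman-Larson Hopf Algebra}\label{S4}

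In this section we define Zhao's five series and prove his theorem. One of the series involves the following constants, which do not depend on the labels.

\begin{defi}[{\cite[Definition 4.2]{Z}}]\label{theta}
Let $T=B_+(F)$. If $F$ is not a tree, put $\theta_T=0$. If $F$ is a tree, put
\begin{equation}\label{recursion}
\theta_T=1-\sum_{k\ge2}\frac1{k!}\sum_{e_1\succ\dots\succ e_{k-1}}\theta_{T_1}\cdots\theta_{T_k}.
\end{equation}
The inner sum is over the sequences of edges of $T$ that can be cut in turn: cutting $e_i$ removes that edge and the branch above it, and the next edge is chosen in what remains. For $i<k$, the tree $T_i$ is $B_+$ of the $i$-th branch, and $T_k$ is what remains of $T$ at the end.
\end{defi}

The terms with $T_k=B_+(\emptyset)$ are zero, and in the other terms every $T_i$ is smaller than $T$. So Eq.\,\eqref{recursion} determines $\theta_T$. In particular $\theta_T=1$ when $F$ is a single vertex. Now set
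\begin{align*}
\tilde f(t)&=\sum_{F\text{ antichain}}(-1)^{v(F)+|F|}\,t^{|F|}\,\cV_F,\\
\tilde g(t)&=\sum_{F}t^{|F|}\,\cV_F,\\
\tilde d(t)&=\sum_{F\text{ tree}}\theta_{B_+(F)}\,t^{|F|}\,\cV_F,\\
\tilde h(t)&=\sum_{F\text{ chain}}w(\text{leaf of }F)\,t^{|F|-1}\,\cV_F,\\
\tilde m(t)&=\sum_{F\text{ tree}}w(\text{root of }F)\,t^{|F|-1}\,\cV_F.
\end{align*}
These are the series of \cite[\S4]{Z}, indexed by $F$ instead of $T=B_+(F)$. The shrubs, chains and primitive trees $T$ that occur in the examples and proofs there correspond to our antichains, chains and trees $F$.

\begin{theo}[Zhao]\label{main}
For every unital commutative $\bQ$-algebra $K$ and every non-empty $W\subseteq\bN^+$, the tuple
$\OTW=(\tilde f,\tilde g,\tilde d,\tilde h,\tilde m)$
is a \NCS{} system over $\HGL$.
\end{theo}

\begin{proof}
All coefficients are rational, so we may take $K=\bQ$. Clearly $\tilde f(0)=1$.

\medskip
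{\it Eqs.\,\eqref{E1}, \eqref{E3} and \eqref{E4}.}
The coefficient of $\cV_A$ in $\tilde f(-t)$ is $\prod_{x\in A}(-t^{w(x)})$ if $A$ is an antichain, and $0$ otherwise. The antichains in $F$ that are upper sets are the sets of leaves, and those whose complements are upper sets are the sets of roots. By Lemma \ref{product}, the coefficients of $\cV_F$ in $\tilde f(-t)\tilde g(t+s)$ and in $\tilde g(t+s)\tilde f(-t)$ therefore both have the form
\begin{multline}\label{binomial}
\sum_{A\subseteq X}\ \prod_{x\in A}\big(-t^{w(x)}\big)\prod_{x\in F\setminus A}(t+s)^{w(x)}\\
=\prod_{x\in X}\big((t+s)^{w(x)}-t^{w(x)}\big)\prod_{x\in F\setminus X}(t+s)^{w(x)},
\end{multline}
where $X$ is the set of all leaves of $F$ in the first case and the set of all roots in the second.

Each factor indexed by $X$ is divisible by $s$. Modulo $s^2$, the product is thus $1$ if $F=\emptyset$, it is $s\,w(x)\,t^{|F|-1}$ if $X=\{x\}$, and it is $0$ otherwise. In other words,
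\begin{align*}
\tilde f(-t)\,\tilde g(t+s)&\equiv 1+s\,\tilde h(t) \pmod{s^2},\\
\tilde g(t+s)\,\tilde f(-t)&\equiv 1+s\,\tilde m(t) \pmod{s^2}.
\end{align*}
The constant terms give Eq.\,\eqref{E1}. The linear terms then read $\tilde g^{-1}\tilde g'=\tilde h$ and $\tilde g'\tilde g^{-1}=\tilde m$, which are Eqs.\,\eqref{E3} and \eqref{E4}.

\medskip
{\it Eq.\,\eqref{E2}.}
Since the product is graded, we can write
\[
\log\tilde g(t)=\sum_F\varphi(F)\,t^{|F|}\,\cV_F
\]
with $\varphi(F)\in\bQ$ and $\varphi(\emptyset)=0$. We must show that $\varphi(F)=\theta_{B_+(F)}$ for $F\ne\emptyset$. By Eq.\,\eqref{power}, the coefficient of $t^{|F|}\cV_F$ in $e^{s\log\tilde g(t)}$ is
\begin{equation}\label{order}
\Omega(F,s):=\varphi(F)\,s+\sum_{k\ge2}\frac{s^k}{k!}\sum_{(U_1,\dots,U_k)}\varphi(U_1)\cdots\varphi(U_k).
\end{equation}
This is a polynomial, because a pruning with an empty part contributes $0$. For an integer $n\ge1$ we have $e^{n\log\tilde g}=\tilde g^{\,n}$. So, by Eq.\,\eqref{power} again,
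\begin{equation}\label{count}
\Omega(F,n)=\#\{\text{order-preserving maps }F\to[n]\}.
\end{equation}

Suppose that $F$ is not a tree, so that it has components $F_1,\dots,F_r$ with $r\ge2$. Eq.\,\eqref{count} gives $\Omega(F,s)=\prod_i\Omega(F_i,s)$, and each factor is divisible by $s$. Hence $\varphi(F)=0=\theta_{B_+(F)}$.

Suppose that $F$ is a tree, and put $s=1$ in Eq.\,\eqref{order}. The left side is $1$, by Eq.\,\eqref{count}. On the right, as $\varphi$ vanishes except on trees, we need only keep the prunings in which $U_1,\dots,U_{k-1}$ are trees. Now, an upper set of a forest $G$ is a tree exactly when it consists of one vertex and everything above it, that is, when it is the branch above an edge of $B_+(G)$. These prunings therefore correspond bijectively to the sequences $e_1\succ\dots\succ e_{k-1}$ in $T=B_+(F)$, with $T_i=B_+(U_i)$. So $\varphi$ satisfies the recursion \eqref{recursion}, and $\varphi(F)=\theta_{B_+(F)}$ by induction on $v(F)$.
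\end{proof}

\begin{exam}
Let $F$ consist of a root labeled $a$ with two children labeled $b$ and $c$, and put $y=t+s$. The coefficients of $\cV_F$ in $\tilde f(-t)\tilde g(y)$, $\tilde g(y)\tilde f(-t)$ and $\tilde g(t)^s$ are
\[
y^a(y^b-t^b)(y^c-t^c),\qquad (y^a-t^a)\,y^{b+c},\qquad \tfrac16s(s+1)(2s+1)\,t^{|F|}.
\]
Their coefficients of $s$ are $0$, $a\,t^{|F|-1}$ and $\frac16t^{|F|}$. These are the coefficients of $\cV_F$ in $\tilde h$, $\tilde m$ and $\tilde d$.
\end{exam}

\begin{rmk}\label{gap}
In \cite{Z}, Eq.\,\eqref{E2} is obtained by applying Eq.\,\eqref{recursion} to $T=B_+(F)$ for every non-empty $F$. When $F$ is disconnected, however, $\theta_T$ is defined to be $0$, and Eq.\,\eqref{recursion} is an identity that requires proof. The factorization of $\Omega(F,s)$ above takes care of this case.
\end{rmk}

\section{\bf The Specialization $\cT_W$ and the Constants $\theta_T$}\label{S5}

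We finish by recovering Theorem 4.6, Corollary 4.7 and Proposition 5.8 of \cite{Z}. The coproduct of $\HGL$ sends $B_+(F)$ to the sum of $B_+(F')\otimes B_+(F'')$ over all ways of distributing the components of $F$ between $F'$ and $F''$. In particular, $\cV_F$ is primitive when $F$ is a tree.

\begin{corol}
There is exactly one homomorphism of graded Hopf algebras $\cT_W:\NSym\to\HGL$ that carries $\Pi$ to $\OTW$.
\end{corol}

\begin{proof}
As $\NSym$ is free on the $\Lambda_n$, exactly one algebra homomorphism $\cT_W$ sends $\lambda(t)$ to $\tilde f(t)$, and it is graded. It carries $\Pi$ to a \NCS{} system with first component $\tilde f$, which must be $\OTW$ by Theorem \ref{main}. The primitive generators $\Psi_n$ go to the coefficients of $\tilde h$, which are primitive because chains are trees. Hence $\cT_W$ is a homomorphism of bialgebras, and so of Hopf algebras.
\end{proof}

The graded dual of $\HGL$ is the Connes-Kreimer Hopf algebra $\HCK$ (\cite{H1}, \cite{F}), and that of $\NSym$ is the Hopf algebra $\QSym$ of quasi-symmetric functions (\cite{G-T}, \cite{MR}). All homogeneous components are free of finite rank, so transposition gives the next statement.

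\begin{corol}
The transpose $\cT_W^*:\HCK\to\QSym$ is a homomorphism of graded Hopf algebras.
\end{corol}

Lastly, Eq.\,\eqref{count} says that $\Omega(F,s)$ is the order polynomial of $F$, and Eq.\,\eqref{order} displays its linear coefficient $\varphi(F)=\theta_{B_+(F)}$. The empty forest has order polynomial $1$. The following has thus already been proved.

\begin{corol}
For every forest $F$, the constant $\theta_{B_+(F)}$ is the coefficient of $s$ in the order polynomial of $F$.
\end{corol}

\end{document}
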